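# Anomalous Doppler effect in supersolids of any dimension at arbitrary counterflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the velocities of all sound modes of a zero-temperature supersolid whose superfluid moves relative to the lattice. The hydrodynamic result holds in any dimension, for any crystal symmetry and to all orders in the relative velocity, whereas the general Doppler shifts were previously known only in one dimension and at first order. It yields a sum rule independent of the elastic constants, a stability criterion, and a correction to the known one-dimensional formula. In two dimensions, shear sound is dragged by the superflow and mixes with longitudinal sound. Near a continuous superfluid–supersolid transition, Gross–Pitaevskii theory reduces the problem to a universal quartic equation. There, a counterflow that vanishes as the square root of the distance from the transition changes the sound speeds by a finite factor, and the anomalous Doppler coefficient of a strained lattice diverges.

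---

An ordinary fluid carries sound along with it: a flow $\mathbf v$ adds $\hat q\cdot\mathbf v$ to the velocity of a wave travelling in the direction $\hat q$. A superfluid has two flow velocities, $\mathbf v_n$ and $\mathbf v_s$, and Galilean invariance does not determine which of them, if either, the sound follows.

Khalatnikov gave the first answer, for helium II [1]. Doppler-split fourth sound was later used to detect persistent currents [2], and the non-kinematic part of the shift was analysed in Ref. [3]. In atomic gases the kinematic shift has been measured in a ring [4].

Supersolids [5] pose the same problem at zero temperature, with the lattice as the normal component. Zawiślak, Šindik, Stringari and Recati [6] calculated the shifts of the two sounds of a one-dimensional supersolid to first order in the counterflow $\mathbf w=\mathbf v_n-\mathbf v_s$. An extension to binary condensates [7] has the same two restrictions. Sound in two-dimensional supersolids has been studied without counterflow [8–10]. A finite flow is known to favour density modulations [11,12], and spectra of flowing modulated states have been obtained for particular models [12,13].

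In this Letter we remove both restrictions and solve the resulting problem microscopically near the transition. As in Ref. [6], we assume that nondissipative hydrodynamics describes the long-wavelength modes. All results are analytic and are derived in the Supplemental Material (SM) below.

***Sound at arbitrary counterflow.*** Consider a crystal with $d$ broken translations and mass density $\rho$. The superfluid velocity is $\mathbf v_s=\nabla\phi$. The lattice cell found at $\mathbf x$ carries a label $\mathbf X(\mathbf x,t)$, which defines the strain $\nabla\mathbf u=1-\nabla\mathbf X$ and, through $(\partial_t+\mathbf v_n\cdot\nabla)\mathbf X=0$, the lattice velocity. Strain is measured from the stationary state under study, which need not be stress-free.

The general Galilean-invariant Lagrangian [14,15] can be written as

$$
\mathcal L=-\rho\left(\partial_t\phi+\tfrac12v_s^2\right)-h(\rho,\mathbf w,\nabla\mathbf u).\tag{1}
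$$

Here $h+\rho w^2/2$ is the energy density in the lattice frame. In Gross–Pitaevskii (GP) theory it follows from a static calculation on one cell with twisted boundary conditions [16]. The mass current is $\mathbf j=\rho\mathbf v_s+\mathbf J$, with $\mathbf J=-\partial h/\partial\mathbf w$. At small counterflow $\mathbf J=\rho_n\mathbf w$, where $\rho_n=\rho-\rho_s$ is the normal density tensor.

Let a prime denote $\partial/\partial\rho$, and let $u_{j,l}=\partial_lu_j$. For a given direction $\hat q$ we define, at the actual value of $\mathbf w$,

$$
N_{ij}=\frac{\partial J_i}{\partial w_j},\quad
T_{ij}=\hat q_l\frac{\partial J_i}{\partial u_{j,l}},\quad
\gamma_j=\hat q_l\frac{\partial h'}{\partial u_{j,l}},\quad
\Gamma_{ij}=\hat q_k\hat q_l\frac{\partial^2h}{\partial u_{i,k}\partial u_{j,l}}.\tag{2}
$$

We assume that $N$ is positive definite. The $2d+2$ sound velocities $c=\omega/q$ are the roots of $\det M(c)=0$, where

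$$
M(c)=\begin{pmatrix}
-h''& c_s-\hat q\cdot\mathbf J'&-(\boldsymbol\gamma+c_n\mathbf J')^{T}\\
c_s-\hat q\cdot\mathbf J'&\hat q\cdot N\hat q-\rho&\hat q^{T}(c_nN-T)\\
-(\boldsymbol\gamma+c_n\mathbf J')&(c_nN-T^{T})\hat q&c_n^2N-c_nP-\Gamma
\end{pmatrix},\tag{3}
$$

$c_{s,n}=c-\hat q\cdot\mathbf v_{s,n}$ and $P=T+T^T+\mathbf J\hat q^T+\hat q\mathbf J^T$. No expansion in $\mathbf w$ is involved.

The roots, counted with their signs, obey the sum rule

$$
\frac12\sum_{\alpha}c_\alpha=\hat q\cdot(\mathbf v_s+d\,\mathbf v_n)+\hat q\cdot N^{-1}\mathbf J+\mathrm{tr}(N^{-1}T).\tag{4}
$$

The total Doppler shift is thus fixed by $\mathbf J$ alone. Neither the compressibility nor the elastic constants enter.

Equation (3) also gives a stability criterion. If $M(c)$ is negative definite for some real $c$, all the velocities are real. This condition holds for a thermodynamically stable crystal at rest. As the flow increases, with $h''>0$ and $N>0$, it can fail only when the two central roots merge. That merging is therefore a lower bound on the counterflow at which a long-wavelength dynamical instability can start.

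***Doppler shift of first and second sound.*** Take a nondegenerate mode of the crystal at rest, with velocity $c^0$ and amplitudes $\delta\mathbf v_n$, $\delta\mathbf v_s$ and $\delta\mathbf w=\delta\mathbf v_n-\delta\mathbf v_s$. Let $\delta\rho_n$ be the change of the normal density tensor caused by the density and strain of the wave. To first order in the flow, $c=c^0+\hat q\cdot\mathbf v_s+\Delta$, with

$$
\Delta=\frac{(\hat q\cdot\mathbf w)\,\delta\mathbf v_n\cdot\rho_n\delta\mathbf w+(\hat q\cdot\delta\mathbf v_n)\,\mathbf w\cdot\rho_n\delta\mathbf v_n-c^0\,\delta\mathbf w\cdot\delta\rho_n\mathbf w}
{\delta\mathbf v_s\cdot\rho_s\delta\mathbf v_s+\delta\mathbf v_n\cdot\rho_n\delta\mathbf v_n}.\tag{5}
$$

For degenerate modes, the shifts are the eigenvalues of the quadratic form in the numerator relative to that in the denominator. For a rigid lattice ($\delta\mathbf v_n=0$), Eq. (5) gives $\Delta=\hat q\cdot\rho_n'\mathbf w$, the tensor form of the fourth-sound shift of Ref. [6].

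In one dimension we adopt the notation of Ref. [6]: $f_{n,s}=\rho_{n,s}/\rho$, $c_\kappa^2=\rho h''$, $\lambda=\Gamma$, $\beta=\lambda/\rho_n$ and $\rho_n^u=\partial\rho_n/\partial u_x$. The speeds at rest solve [15,17]

$$
c^4-Ac^2+f_s(\beta c_\kappa^2-\gamma^2/f_n)=0,\qquad A=c_\kappa^2+\beta-2\gamma .
$$

Writing $\Delta=w\delta_{1,2}$ and $c=c^0_{1,2}$, we find

$$
\delta_{1,2}=\frac{\dfrac{\rho_n^u}{\rho_n}\left(c^2-c_\kappa^2+\gamma\right)+2c^2-(1+f_s)c_\kappa^2-\rho_n'\beta+\gamma\left(1+\dfrac{\rho_n'}{f_n}\right)}{2c^2-A},\tag{6}
$$

so that $\delta_1+\delta_2=2+\rho_n^u/\rho_n$, as Eq. (4) requires.

Equation (6) differs from Eq. (11) of Ref. [6], where the first term has the coefficient $\rho_n^u/2\rho_n$. The terms in $\gamma$ differ as well. For $\gamma=0$, the case evaluated there, the factor of two is the only difference. It originates in the pressure that follows from Eq. (1):

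$$
p=\rho h'-h-(1-u_x)\,\partial_{u_x}h=p|_{w=0}+\tfrac12\left(\rho_n-\rho\rho_n'+\rho_n^u\right)w^2+\dots\tag{7}
$$

The term $\rho_n^uw^2/2$ is absent from Eq. (9) of Ref. [6]. It is the thermodynamic counterpart of the strain dependence of the current, and omitting it halves the first term of Eq. (6).

Two limits confirm the coefficient.

- A lattice of fixed mass per cell that does not interact with the superfluid has $\rho_n'=0$ and $\rho_n^u=-\rho_n$. Each component must carry its own sound, so $\delta_1+\delta_2=1$. Equation (6) gives this value, while the halved coefficient gives $3/2$.
- In helium II the entropy density is advected exactly like $1-u_x$. Hence $\rho_n^u=-\bar s\,\partial\rho_n/\partial\bar s$, with $\bar s$ the entropy per unit mass. For $c_\kappa\to\infty$, Eq. (6) shifts second sound by $j/\rho+w(2f_s-\partial\ln\rho_n/\partial\ln\bar s)$, which is Khalatnikov's result [1].

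We have not re-evaluated the numerical comparison of Ref. [6], on which the effect of the correction depends through the size of $\rho_n^u/\rho_n$.

***Doppler shift of shear sound.*** For a triangular or honeycomb crystal, tensors of rank two and four are isotropic. Therefore

$$
\delta\rho_{n,ij}=\left[\rho_n'\delta\rho+(\rho_n^u-2\rho_n^t)\nabla\cdot\mathbf u\right]\delta_{ij}+\rho_n^t\,(u_{i,j}+u_{j,i}),\tag{8}
$$

which defines one new parameter, $\rho_n^t$. Each of the three sounds is shifted by $\hat q\cdot(\mathbf v_s+\delta_\alpha\mathbf w)$. The longitudinal coefficients are given by Eq. (6), with $\lambda$ the longitudinal modulus. For the shear wave,

$$
\delta_t=1+\rho_n^t/\rho_n .\tag{9}
$$

A shear wave in a crystal at rest involves no superflow and no density change. It nevertheless fails to follow the lattice when the superfluid moves, because shear makes the superfluid density anisotropic.

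As an example, take droplets on a triangular lattice with a Josephson coupling $E(\ell)$ that depends on the bond length $\ell$. Then

$$
\delta_t=1-\frac{f_s}{f_n}\left(1+\frac14\frac{d\ln E}{d\ln\ell}\right).
$$

If $E$ falls faster than $\ell^{-4}$, shear sound is dragged against the superflow.

There is also a first-order effect for $\hat q\perp\mathbf w$. Where the shear speed crosses a longitudinal speed, the two modes split by

$$
\Delta=\pm w\,\frac{\left|\rho_n^t\delta w-\rho_n'\delta j+(\rho_n+\rho_n^u-2\rho_n^t)\delta v_n\right|}{2\sqrt{\rho_n(\rho_s\delta v_s^2+\rho_n\delta v_n^2)}}.\tag{10}
$$

The amplitudes are those of the longitudinal mode: $\delta j=\rho_s\delta v_s+\rho_n\delta v_n$ and $\delta v_s/\delta v_n=(f_nc_\kappa^2-\gamma)/(c^2-f_sc_\kappa^2)$. The split modes are equal mixtures of shear and longitudinal sound, so both appear in the density response. Counterflow thus produces on a flat surface a mixing like that recently predicted from curvature gradients [10].

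***Doppler effect near the superfluid–supersolid transition.*** We now consider a gas in a tube, described by GP theory or its extended version, near a continuous transition. Let $\omega_B(k)$ be the lowest Bogoliubov branch of the uniform state. Near the roton wave number $k_r$,

$$
S\equiv\omega_B^2/k^2\simeq-w_*^2+c_r^2\eta^2,\qquad \eta=1-k/k_r .
$$

The quantity $w_*^2$ is proportional to the distance $\epsilon$ from the transition and is positive on the supersolid side. With $k$ the wave number of the lattice, $\eta$ measures the mismatch of its period. On a ring the number of droplets is an integer, so $\eta$ is generally nonzero.

In the critical region, $w^2$ and $c_r^2\eta^2$ are at most of order $\epsilon$, and $\zeta=w^2+w_*^2-c_r^2\eta^2>0$ is of order $\epsilon$. Equation (3) then becomes

$$
(c^2-c_\kappa^2)(c^2-c_r^2)+\frac{2\,(wc+c_r^2\eta)^2}{w^2+w_*^2-c_r^2\eta^2}\,(c^2-c_0^2)=0,\tag{11}
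$$

with $c$ measured in the lattice frame and corrections $O(\epsilon^{1/2})$ to the coefficients. Here $c_0$ is the sound speed on the superfluid side of the transition. The speeds $c_\kappa\le c_0$ and $c_r$ are those of the two sounds of the relaxed crystal at rest on the supersolid side [18]. The interaction enters only through these three measurable speeds and $w_*$.

Equation (11) has three consequences.

First, the linear regime collapses at the transition. For $\eta=0$ the two speeds satisfy

$$
c_1c_2=c_\kappa c_r\sqrt{\frac{w_*^2+w^2}{w_*^2+3w^2}} .\tag{12}
$$

A counterflow $w=w_*\propto\epsilon^{1/2}$ reduces their product by a factor $\sqrt2$, and $w\gg w_*$ reduces it by $\sqrt3$. This change is even in $w$. It exceeds the linear shift once $|w|$ is larger than a velocity of order $w_*^2/c_r\propto\epsilon$.

Second, strain makes the linear shift diverge. At first order in $w$,

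$$
\delta_{1,2}=-\frac{2c_r^2\eta}{w_*^2-c_r^2\eta^2}\;\frac{(c^0_{1,2})^2-c_0^2}{(c^0_{1,2})^2-(c^0_{2,1})^2}+O(1),\tag{13}
$$

which grows as $\epsilon^{-1/2}$ at fixed $c_r\eta/w_*$. The prefactor is precisely $\rho_n^u/\rho_n$, so the term corrected in Eq. (6) contributes at leading order here. For a stress-free lattice the coefficients stay finite, and their limits are given in Eq. (S10).

Third, counterflow stabilizes the crystal. All four velocities are real whenever

$$
c_r^2\eta^2\left(1+2c_0^2/c_\kappa^2\right)<w_*^2+w^2 .\tag{14}
$$

At $w=0$ this is the Eckhaus condition for a pattern coupled to a conserved density [19]. The flow widens the stable range of periods. In particular, at $\eta=0$ there is no long-wavelength instability anywhere in the critical region.

***Conclusions.*** We have obtained the phonon spectrum of a flowing supersolid in any dimension and at any counterflow in terms of one static energy function. The result corrects the one-dimensional Doppler formula and predicts anomalous drag and mixing of shear sound. Near a continuous transition it takes the universal form (11), which could be tested with the ring protocol of Ref. [6]. That form is a mean-field result and requires $q\ll k_r\sqrt\zeta/c_r$, so that the modulation amplitude follows the wave adiabatically. Damping, vortex nucleation and instabilities at short wavelengths lie outside the present theory.

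---

## Supplemental Material

### A. Dispersion relation

Write $\mathbf X=\mathbf x-\mathbf v_nt-\mathbf u$, where $\mathbf v_n$ is now the stationary value, and set $D=\partial_t+\mathbf v_n\cdot\nabla$. The definition of the lattice velocity gives $\delta\mathbf v_n=D\mathbf u+(\delta\mathbf v_n\cdot\nabla)\mathbf u$. To second order, therefore, $\delta\mathbf v_n=D\mathbf u+(D\mathbf u\cdot\nabla)\mathbf u$. The quadratic part of Eq. (1) is

$$
\mathcal L_2=-\delta\rho\,(\partial_t+\mathbf v_s\cdot\nabla)\delta\phi-\tfrac12\rho(\nabla\delta\phi)^2+\mathbf J\cdot(D\mathbf u\cdot\nabla)\mathbf u-\tfrac12\delta^2h,
$$

where $\delta^2h$ is the Hessian of $h$ evaluated on $(\delta\rho,\;D\mathbf u-\nabla\delta\phi,\;\nabla\mathbf u)$.

Insert $\delta\phi=\theta F$, $\mathbf u=\mathbf aF$ and $\delta\rho=r\dot F$, where $F$ is a function of $\hat q\cdot\mathbf x-ct$ and $\dot F$ is its derivative. Then $\mathcal L_2=\dot F^2\Lambda/2$, with $\delta\mathbf w=-c_n\mathbf a-\theta\hat q$ and

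$$
\begin{aligned}
\Lambda={}&2c_sr\theta-\rho\theta^2-2c_n(\mathbf J\cdot\mathbf a)(\hat q\cdot\mathbf a)-h''r^2-2r\boldsymbol\gamma\cdot\mathbf a-\mathbf a\cdot\Gamma\mathbf a\\
&+\delta\mathbf w\cdot N\delta\mathbf w+2\,\delta\mathbf w\cdot(\mathbf J'r+T\mathbf a).
\end{aligned}\tag{S1}
$$

Since $\mathcal L_2$ has constant coefficients, its Euler–Lagrange equations state that $\Lambda$ is stationary in $(r,\theta,\mathbf a)$. The matrix of this quadratic form is Eq. (3).

### B. Sum rule and stability

At large $c$, the lower right block of $M$ has determinant

$$
c_n^{2d}\det N\,\left[1-\mathrm{tr}(N^{-1}P)/c+O(c^{-2})\right].
$$

Its $2\times2$ Schur complement has bounded diagonal entries. The off-diagonal entry is

$$
c_s-\hat q\cdot\mathbf J'+\mathbf J'\cdot N^{-1}N\hat q+O(1/c)=c_s+O(1/c).
$$

Hence

$$
\det M=-\det N\;c_s^2c_n^{2d}\left[1-\mathrm{tr}(N^{-1}P)/c+O(c^{-2})\right].
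$$

This is a polynomial of degree $2d+2$. Its two leading coefficients give Eq. (4), because $\mathrm{tr}(N^{-1}P)=2\,\mathrm{tr}(N^{-1}T)+2\,\hat q\cdot N^{-1}\mathbf J$.

For stability we use the classical argument for hyperbolic matrix polynomials [20]. Suppose that $M(c_*)<0$. Then $h''>0$, and maximizing $\Lambda$ over $r$ leaves a $(d+1)$-dimensional form $Q(c)$, with $Q(c)<0$ exactly when $M(c)<0$. It is quadratic in $c$, with leading coefficient

$$
(\theta-\mathbf J'\cdot\mathbf a)^2/h''+\mathbf a\cdot N\mathbf a>0 .
$$

Each ordered eigenvalue of $Q$ is negative at $c_*$ and positive at large $|c|$, so it vanishes on both sides of $c_*$. This accounts for all $2d+2$ roots, with multiplicity.

The form $Q$ is strictly convex in $c$. The set where $Q<0$ is therefore an interval, bounded by the two central roots. If this interval tends to one of positive length as the flow varies, then $Q\le0$ on the limiting interval. Strict convexity gives $Q<0$ at its midpoint, so the condition persists. It can thus be lost only when the central roots merge.

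At rest, $\Lambda(c=0)=-\theta^2\,\hat q\cdot\rho_s\hat q-\delta^2h$. This is negative definite for a stable crystal.

### C. First-order shifts

Time reversal gives $h=h|_{w=0}-\mathbf w\cdot\rho_n\mathbf w/2+O(w^4)$. To first order, $N=\rho_n$, $\mathbf J=\rho_n\mathbf w$ and $\mathbf J'r+T\mathbf a=\delta\rho_n\mathbf w$. In the superfluid frame $c_n=c-\hat q\cdot\mathbf w$, so the first-order part of Eq. (S1) is

$$
\Lambda_1=2(\hat q\cdot\mathbf w)\,\mathbf a\cdot\rho_n\delta\mathbf w-2c\,(\mathbf w\cdot\rho_n\mathbf a)(\hat q\cdot\mathbf a)+2\,\delta\mathbf w\cdot\delta\rho_n\mathbf w .\tag{S2}
$$

Here $\delta\mathbf v_n=-c\mathbf a$ and $\delta\mathbf v_s=\theta\hat q$. At rest, stationarity in $\theta$ gives the continuity equation $cr=\hat q\cdot\delta\mathbf j$. The zeroth-order form $\Lambda_0$ therefore satisfies

$$
\tfrac c2\,\partial_c\Lambda_0=cr\theta+\delta\mathbf v_n\cdot\rho_n\delta\mathbf w=\delta\mathbf v_s\cdot\rho_s\delta\mathbf v_s+\delta\mathbf v_n\cdot\rho_n\delta\mathbf v_n .
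$$

Projecting the perturbed equations on the kernel of $\Lambda_0$ gives $\Delta\,\partial_c\Lambda_0+\Lambda_1=0$. This is Eq. (5), including its degenerate version.

For a triangular or honeycomb crystal, let $\hat e\perp\hat q$. Add a shear amplitude $b\hat e$ to the vectors $\delta\mathbf v_n$ and $\delta\mathbf w$ of a longitudinal wave, whose components along $\hat q$ are $\delta v_n$ and $\delta w$. Equation (8) gives

$$
\begin{aligned}
c\,\delta\rho_n^{qq}&=\rho_n'\delta j-\rho_n^u\delta v_n,\\
c\,\delta\rho_n^{ee}&=\rho_n'\delta j-(\rho_n^u-2\rho_n^t)\delta v_n,\\
c\,\delta\rho_n^{qe}&=-\rho_n^tb .
\end{aligned}
$$

The numerator of Eq. (5) becomes

$$
\begin{aligned}
&(\hat q\cdot\mathbf w)\left[\rho_n\delta v_n(\delta v_n+\delta w)-(\rho_n'\delta j-\rho_n^u\delta v_n)\delta w+(\rho_n+\rho_n^t)b^2\right]\\
&\quad+(\hat e\cdot\mathbf w)\,b\left[\rho_n^t\delta w-\rho_n'\delta j+(\rho_n+\rho_n^u-2\rho_n^t)\delta v_n\right],
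\end{aligned}\tag{S3}
$$

and the denominator is $\rho_s\delta v_s^2+\rho_n\delta v_n^2+\rho_nb^2$. The terms without $b$ coincide with those of the one-dimensional problem. The $b^2$ term gives Eq. (9), and the cross term gives Eq. (10).

In the Josephson model, $\rho_{s,ij}$ is proportional to $\sum E(\ell)\,\ell_i\ell_j$ divided by the cell area, where the sum runs over the three bond vectors of a cell. A shear $u_{y,x}=a$ preserves the area and changes $\ell_y$ by $a\ell_x$. Since $\sum\ell_x^2=3\ell^2/2$ and $\sum\ell_x^2\ell_y^2=3\ell^4/8$,

$$
\delta\rho_{s,xy}=a\rho_s\left(1+\tfrac14\,d\ln E/d\ln\ell\right).
$$

The relation $\delta\rho_{s,xy}=-a\rho_n^t$ then gives the quoted $\delta_t$.

### D. One dimension

Substituting $\theta=-\delta w-c_na$ in Eq. (S1) gives, in the variables $(r,\delta w,a)$,

$$
\begin{vmatrix}
h''&c_s-J'&\gamma+c_sc_n\\
c_s-J'&\rho-N&\rho c_n-T\\
\gamma+c_sc_n&\rho c_n-T&\lambda+\rho c_n^2+2Jc_n
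\end{vmatrix}=0 .\tag{S4}
$$

At rest the determinant equals $\rho_n[c^4-Ac^2+f_s(\beta c_\kappa^2-\gamma^2/f_n)]$, with $c$-derivative $2\rho_nc(2c^2-A)$.

In the lattice frame $c_n=c$ and $c_s=c+w$. The first-order changes of the entries and their cofactors are:

| Entry | Change | Cofactor |
|---|---|---|
| 12 and 21 | $(1-\rho_n')w$ | $-c(\lambda-\rho\gamma)$ |
| 13 and 31 | $cw$ | $\rho_nc^2-\rho_s\gamma$ |
| 23 and 32 | $-\rho_n^uw$ | $c(c^2-c_\kappa^2+\gamma)$ |
| 33 | $2\rho_ncw$ | $f_sc_\kappa^2-c^2$ |

The root moves by $(\delta-1)w$ in this frame. Thus

$$
(\delta-1)(2c^2-A)=(1-\rho_n')\Big(\beta-\frac\gamma{f_n}\Big)-f_s\Big(c_\kappa^2-\frac\gamma{f_n}\Big)+\frac{\rho_n^u}{\rho_n}\,(c^2-c_\kappa^2+\gamma),\tag{S5}
$$

which rearranges to Eq. (6).

The Noether momentum flux of Eq. (1) is

$$
\mathcal L-\phi_x\frac{\partial\mathcal L}{\partial\phi_x}-X_x\frac{\partial\mathcal L}{\partial X_x}=\rho v_s^2+J(v_s+v_n)+p,
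$$

with $p$ given by Eq. (7). For $J=\rho_nw$ it equals $\rho_sv_s^2+\rho_nv_n^2+p$, the form used in Ref. [6].

The first two rows of Eq. (S4) are the phase and continuity equations. Given these, the third is momentum conservation, and its $T$ comes only from the term $-\partial_{u_x}h$ in $p$. Omitting $\rho_n^uw^2/2$ from $p$ removes $T$ from entry 32 but leaves it in entry 23. The two cofactors are equal, so the last term of Eq. (S5) is halved.

### E. Critical region

We assume that at the transition the roton is the only soft mode at nonzero wave number, that $c_r>0$, and that the constants $g$ and $c_\kappa^2$ introduced below are positive.

In the lattice frame the uniform state flows with velocity $-w$. Perturb its density $n_0(\mathbf r_\perp)$ by $\delta n\cos kx$ and its velocity potential by $\delta\varphi\sin kx$. The GP energy per unit length changes by

$$
\tfrac14\left[\langle\delta n,\mathcal A\delta n\rangle+\langle\delta\varphi,\mathcal B\delta\varphi\rangle-2kw\langle\delta n,\delta\varphi\rangle\right].
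$$

Here $\mathcal A$ is the static density Hessian, $\mathcal B=k^2n_0-\nabla_\perp\cdot n_0\nabla_\perp>0$, and the brackets denote transverse integrals. The Bogoliubov modes at rest solve $\mathcal A\delta n=\omega_B^2\mathcal B^{-1}\delta n$. Minimizing over $\delta\varphi$ for the roton mode therefore gives $\rho(S-w^2)f/2$, where

$$
f=k^2\langle\delta n,\mathcal B^{-1}\delta n\rangle/2\rho .
$$

At fixed mean density and global phase, the other modes are nondegenerate and can be eliminated by the implicit function theorem. Translation invariance makes the resulting energy a smooth function of $f$:

$$
h=\min_{f\ge0}\Big[e_0(\rho)+\frac\rho2(S-w^2)f+\frac{\rho g}4f^2+O(f^3)\Big]=e_0-\frac{\rho\,(w^2-S)^2}{4g}+O\big((w^2-S)^3\big).\tag{S6}
$$

Here $e_0$ is the energy density of the uniform gas, so $c_0^2=\rho e_0''$. The coefficient $g$ is a smooth function of $\rho$, $u_x$ and $w^2$, and the remainder is $(w^2-S)^3$ times a smooth function.

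Strain changes $k$ to $k(1-u_x)$. To leading order, $w^2-S=\zeta$, $\partial_{u_x}S=2c_r^2\eta$ and $\partial_{u_x}^2S=2c_r^2$. With $\sigma=\rho S'$, differentiation of Eq. (S6) gives

$$
\begin{gathered}
\rho h''=c_\kappa^2=c_0^2-\frac{\sigma^2}{2g},\qquad J'=-\frac{\sigma w}g,\qquad \gamma=-\frac{\sigma c_r^2\eta}g,\qquad J=\frac{\rho\zeta w}{g},\\
N=\frac\rho g(\zeta+2w^2),\qquad T=-\frac{2\rho c_r^2\eta w}g,\qquad \Gamma=\frac{\rho c_r^2}g\,(\zeta-2c_r^2\eta^2).
\end{gathered}\tag{S7}
$$

The quantities $J'$ and $\gamma$ are $O(\epsilon^{1/2})$, while $N$, $T$ and $\Gamma$ are $O(\epsilon)$ and $J$ is $O(\epsilon^{3/2})$. In each case the neglected terms are smaller by a further factor $\epsilon^{1/2}$. Derivatives of $g$ and of the remainder contribute only to these neglected terms.

Multiply the last row and column of $M$ by $\epsilon^{-1/2}$, drop all terms of order $\epsilon^{1/2}$, and undo the scaling. With $z=wc+c_r^2\eta$ this leaves

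$$
M\simeq\begin{pmatrix}-c_\kappa^2/\rho&c&\sigma z/g\\ c&-\rho&0\\ \sigma z/g&0&(\rho/g)\left[\zeta(c^2-c_r^2)+2z^2\right]\end{pmatrix}.\tag{S8}
$$

Its determinant vanishes when

$$
(c^2-c_\kappa^2)\left[\zeta(c^2-c_r^2)+2z^2\right]=\sigma^2z^2/g=2(c_0^2-c_\kappa^2)z^2,\tag{S9}
$$

which is Eq. (11).

For $\eta=0$, Eq. (11) is quadratic in $c^2$, and the product of its roots gives Eq. (12). Differentiating it with respect to $w$ at $w=0$ gives Eq. (13). The same result follows by inserting Eq. (S7) in Eq. (6). At $c=0$, the matrix (S8) is negative definite exactly when $\zeta c_\kappa^2>2c_r^2\eta^2c_0^2$. By Sec. B, this gives Eq. (14).

Finally, consider the stress-free crystal at rest, and let $\chi=\partial_{u_x}g/2g$. The condition $\partial_{u_x}h=0$ gives $\partial_{u_x}S=\chi S$ to leading order, so $\eta=O(\epsilon)$. Equation (S6) then yields $f_n\simeq-S/g$ and the limits

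$$
\beta\to c_r^2,\qquad \rho_n'\to-\frac\sigma g,\qquad \frac{\rho_n^u}{\rho_n}\to-\chi,\qquad \frac\gamma{f_n}\to\frac{\partial_{u_x}\sigma-\chi\sigma}2 .
$$

For $c_\kappa\ne c_r$, Eq. (6) gives the coefficients of the modes with speeds $c_\kappa$ and $c_r$ at the transition:

$$
\delta_\kappa=\frac\sigma g\,\frac{c_r^2-(\partial_{u_x}\sigma-\chi\sigma)/2}{c_\kappa^2-c_r^2},\qquad \delta_r=2-\chi-\delta_\kappa .\tag{S10}
$$
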